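\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{\sc Claim}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}

\begin{document}

\title{A classification of prime strong Maltsev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the prime strong Maltsev conditions that fail in semilattices and consist of linear identities, each of which is regular or an absorption law. The only consistent ones are the $k$-cube term conditions. An example shows that the restriction to regular identities and absorption laws is needed. We also prove that having a weak difference term is prime.
\end{abstract}
\maketitle

\section{Introduction}

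By a {\em strong Maltsev condition} we mean a finite set $\Sigma$ of identities in operation symbols of positive arity. It {\em holds} in a variety if the symbols can be realized by terms of the variety so that the identities become true. It is {\em consistent} if it holds in a non-trivial variety, and it {\em implies} every condition that holds in the variety it defines. The {\em join} $\var V\vee\var W$ of two varieties consists of the sets that carry an algebra of $\var V$ and an algebra of $\var W$, with no connection required between the two. This is the join in the lattice of interpretability types \cite{GT}. A property of varieties is {\em prime} if, whenever $\var V\vee\var W$ has it, so does $\var V$ or $\var W$.

A term is {\em linear} if it contains at most one operation symbol, and an identity is linear if both of its sides are. An identity is {\em regular} if the same variables occur on its two sides, and it is an {\em absorption law} if one side is a variable. We call $\Sigma$ {\em semiregular} if each of its identities is linear and is either regular or an absorption law. The identities of J\'onsson, Day, Gumm and Hagemann--Mitschke are of this kind. So are all strong conditions that the Pixley--Wille algorithm produces from congruence inclusions and, up to equivalence, all idempotent linear conditions in two variables.

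For $k\geq 2$, a {\em $k$-cube term} is a term $t$ that satisfies $k$ identities of the form $t(\dots)=x$ in the variables $x,y$, such that each place of $t$ is occupied by $y$ in at least one of them. A variety has a $2$-cube term exactly when it is congruence permutable. For $m\geq 3$, let $\var N_m$ be the variety of one $m$-ary near-unanimity operation. We shall use the following known results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item A variety is congruence $3$-permutable if and only if it has terms $p_1,p_2$ with $p_1(x,y,y)=x$, $p_1(x,x,y)=p_2(x,y,y)$ and $p_2(x,x,y)=y$ \cite{HM}.
\item A variety with an $m$-ary near-unanimity term is congruence distributive \cite{Mi}. In such a variety, a subalgebra of a finite product contains every tuple whose projections onto at most $m-1$ coordinates lie in the corresponding projections of the subalgebra \cite{BP}.
\item A congruence distributive variety with a $k$-cube term has a near-unanimity term of arity $\max(k,3)$ \cite{BIMMVW,P}.
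\item An idempotent algebra whose clone has no homomorphism to the clone of projections has a {\em Taylor term}. This is a term $t$ that satisfies, for each of its places, an identity $t(\dots)=t(\dots)$ in $x,y$ with $x$ in that place on the left and $y$ in that place on the right \cite{T}.
\item An abelian idempotent algebra with a Taylor term embeds in a module so that its operations are restrictions of polynomials. If its clone has no homomorphism to the clone of semilattices, then it has a Maltsev term \cite[Corollary 4.5 and Theorem 4.10]{KS}.
\end{enumerate}
\end{theorem}

Garcia and Taylor \cite{GT} asked which of the classical Maltsev conditions are prime. Gyenizse, Mar\'oti and Z\'adori \cite{GMZ2} proved that congruence permutability is, a result announced earlier by Tschantz. Together with Bodor, they proved that having a Taylor term \cite{BGMZ1} and satisfying a non-trivial congruence identity \cite{BGMZ2} are prime. They also showed that $n$-permutability is not prime for $n\geq 5$ \cite{GMZ1}, and they studied the case $n=3$ in \cite{GMZ3}. For joins of idempotent varieties, the primeness of cube terms is due to Opr\v sal \cite{O} and to Kearnes and Szendrei \cite{KS2}.

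These results treat particular conditions. Here we answer the question for a whole class. {\em A consistent semiregular strong Maltsev condition that fails in semilattices is prime if and only if it is equivalent to having a $k$-cube term for some $k$} (Theorem \ref{main}). For an idempotent condition, failing in semilattices is the same as implying a non-trivial congruence identity \cite{KK}.

Neither failure in semilattices nor semiregularity can be dropped. Having a Taylor term is equivalent to a semiregular strong condition \cite{Ol}, and Theorem \ref{example} gives a linear idempotent prime condition that fails in semilattices and implies no cube term. The classification concerns strong conditions only, so it does not cover congruence modularity. Our method does settle another central condition outside its scope: {\em having a weak difference term is prime} (Theorem \ref{wdt}).

\section{A proof that certain joins are 3-permutable}

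The idea of joining a variety built from orders with a near-unanimity operation comes from \cite{GMZ1}. By \cite{GMZ3}, a locally finite variety cannot become $3$-permutable on being joined with $\var N_3$. We use an infinite, self-similar algebra.

Fix positive integers $q$ and $n$. A {\em tower} $\rel L$ consists of bounded lattices $L_0,\dots,L_n$, its {\em levels}, and order preserving maps $\varphi_i\colon L_i^q\to L_{i+1}$, $i<n$, with $\varphi_i(0,\dots,0)=0$. A {\em morphism} from $\rel L$ to $\rel L'$ is a sequence of maps $f_i\colon L_i\to L'_i$ such that
\[
\varphi_i(a_1,\dots,a_q)\leq b\quad\text{implies}\quad \varphi'_i(f_i(a_1),\dots,f_i(a_q))\leq f_{i+1}(b).
\]
The $f_i$ need not preserve the order. Products of towers are formed level by level. The constant map $1$ is a morphism, so every direct factor of a tower is a retract.

Let $\rel Q$ be the product of countably infinitely many copies of each finite tower. Let $\var Q=\var Q_{q,n}$ be the variety generated by the algebra on $Q_0\times\dots\times Q_n$ whose operations are all morphisms from finite powers of $\rel Q$ to $\rel Q$. A sequence $(f_0,\dots,f_n)$ of operations of the same arity is such a morphism provided that, for each $i<n$, either $f_i$ is constantly $0$, or there is a possibly empty set $I$ of places such that
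\begin{equation}\label{sandwich}
f_i(\bar a)\leq\bigwedge_{j\in I}a_j\quad\text{and}\quad f_{i+1}(\bar b)\geq\bigwedge_{j\in I}b_j\qquad\text{for all }\bar a,\bar b.
\end{equation}
This is immediate from the properties of $\varphi_i$. Hence the following are operations of $\var Q$:
\begin{itemize}
\item the meet $\wedge$;
\item $T_i(a)=(a_0,\dots,a_{i-1},1,\dots,1)$, for $0\leq i\leq n+1$;
\item $(0,\dots,0,f,1,\dots,1)$, where $f$ is any operation on $Q_i$;
\item $S_i(a,g,b)$, which is $a\wedge b$ below level $i$, is $((a\wedge b)\vee g)\wedge b$ on level $i$, and is $b$ above level $i$.
\end{itemize}

Let $e_i(a)=(0,\dots,0,a_i,1,\dots,1)$. In any algebra of $\var Q$ the kernel of $e_i$ is a congruence, and the quotient satisfies all identities that hold on the level $Q_i$. In particular, the quotient has lattice operations and a Maltsev operation. We write $a_i$ for the class of $a$ and call it the $i$-th level of $a$.

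An element is determined by its levels. Indeed, if $a_i=b_i$ for all $i$, then the identity $S_i(a,g,b)=S_i(a,e_i(g),b)$ gives
\[
b=S_0(a,b,b)=S_0(a,a,b)=S_1(a,b,b)=\dots=S_n(a,a,b)=a\wedge b,
\]
and $a=b$ follows by symmetry. So we may compute level by level in every algebra of $\var Q$.

\begin{theorem}\label{threeperm}
For all $q,n\geq 1$ and $m\geq 3$, the variety $\var Q_{q,n}\vee\var N_m$ is $3$-permutable.
\end{theorem}

\begin{proof}
Let $\alg F$ be the free algebra of the join on $x,y$, and let $\Delta$ be the endomorphism sending both generators to $x$. Let $R\leq\alg F^2$ be generated by $(x,x),(x,y),(y,y)$. Note that $\Delta a=\Delta b$ for $(a,b)\in R$. Let $D\leq\alg F^3$ consist of the triples $\beta=(\beta^-,\beta^\circ,\beta^+)$ with $(\beta^-,\beta^\circ),(\beta^\circ,\beta^+)\in R$. By Theorem \ref{known}(1), it suffices to find $\beta\in D$ with $\beta^-=y$ and $\beta^+=x$.

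\begin{claim}\label{level}
If $\Delta a$, $\Delta s$ and $\Delta b$ agree on level $i$, then some $g\in D$ has $g_i=(a_i,s_i,b_i)$.
\end{claim}

For each $c\in F$, the triples $(c,c,c)$, $(\Delta c,c,c)$ and $(\Delta c,\Delta c,c)$ are in $D$. We work on level $i$, where $u=\Delta a=\Delta s=\Delta b$ and there is a Maltsev operation. This operation produces $(u,s,b)$ from $(u,s,s),(u,u,s),(u,u,b)$, and then $(a,s,b)$ from $(a,a,a),(u,a,a),(u,s,b)$. The claim follows.

We correct the two ends of a triple one level at a time. Let $0\leq r\leq n$, and suppose that $\gamma\in D$ satisfies $\gamma^-_h=y_h$ and $\gamma^+_h=x_h$ for all $h<r$. Applying $T_r$, we may assume that $\gamma_h=1$ for $h\geq r$. For $0\leq i,j\leq r$, we say that $\beta\in D$ has {\em type} $(i,j)$ if $\beta\leq\gamma$ and
\[
(\Delta\beta^-)_h=x_h\ \ (h<r),\qquad \beta^-_h=y_h\ \ (i\leq h<r),\qquad \beta^+_h=x_h\ \ (j\leq h<r).
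\]
We call $\beta$ {\em exact} if $\beta^-_r=y_r$ and $\beta^+_r=x_r$. We call it {\em left good} if some $(a,s)\in R$ with $a_r=y_r$ agrees with $(\beta^-,\beta^\circ)$ below level $r$. We call it {\em right good} if some $(s',b)\in R$ with $b_r=x_r$ agrees with $(\beta^\circ,\beta^+)$ below level $r$. To complete the induction on $r$, we need an exact element of type $(0,0)$.

\begin{claim}\label{merge}
If type $(i,j)$ contains a left good element $\beta$ and a right good element $\beta'$, then it contains an exact element.
\end{claim}

The element $\lambda=T_r(\beta\wedge\beta')$ has type $(i,j)$. Meet the two witnessing pairs with $(\lambda^-,\lambda^\circ)$ and $(\lambda^\circ,\lambda^+)$, respectively, and apply $T_{r+1}$. We get $(a,s),(s',b)\in R$ that agree with $\lambda$ on all levels other than $r$, with $a_r=y_r$ and $b_r=x_r$. On level $r$, both $\Delta s$ and $\Delta s'$ equal $x$. By Claim \ref{level}, some $g\in R$ has $g_r=(y_r,s_r\vee s'_r)$. The pair $S_r((a,s),g,(\lambda^-,\lambda^\circ))\in R$ is obtained from $(a,s)$ by changing $s_r$ to $s_r\vee s'_r$. We change $(s',b)$ in the same way. The two pairs then form an exact element of type $(i,j)$.

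\begin{claim}\label{lift}
Let $j<r$ and $i\leq j+1$. If there is an exact element $\beta$ of type $(i,j+1)$, then there is a left good element of type $(i,j)$.
\end{claim}

By Claim \ref{level}, choose $g\in D$ with $g_j=(\beta^-_j,\beta^\circ_j,x_j)$. Put $\delta=S_j(\beta,\beta,\gamma)$ and $\varepsilon=S_j(\beta,g,\gamma)$. These two triples have the same first two coordinates, and
\begin{equation}\label{ends}
\delta^-_h=\beta^-_h\ \text{ and }\ \delta^+_h=\beta^+_h\ \ (h<r),\qquad \varepsilon^+_h=x_h\ \ (j\leq h<r).
\end{equation}

Define a tower $\rel E$ with levels $Q_0^m,\dots,Q_{r-1}^m,Q_r$, followed by one-element lattices. Its map into level $r$ replaces each of the $q$ arguments by the meet of its $m$ coordinates and then applies $\varphi_{r-1}$. Its lower maps act coordinatewise. This construction commutes with products and preserves finiteness, so $\rel E$ is a countable product of finite towers. Hence $\rel Q\cong\rel Q\times\rel E$, and there are morphisms $\iota\colon\rel E\to\rel Q$ and $\rho\colon\rel Q\to\rel E$ with $\rho\iota=\mathrm{id}$.

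For $1\leq c,d\leq m$, we define operations of $\var Q$ as follows.
\begin{itemize}
\item $P_c(z^1,\dots,z^m)$ is the $\iota$-image of the element that is $(z^1,\dots,z^m)$ below level $r$ and $z^c$ on level $r$.
\item $U_d(w)$ is the $d$-th coordinate of $\rho(w)$ below level $r$, and $1$ on the other levels.
\item $U(w)$ is the meet of the coordinates of $\rho(w)$ below level $r$, is $\rho(w)$ on level $r$, and is $1$ above.
\end{itemize}
These are morphisms by the definition of $\rel E$. For $P_c$ we use that $z^1\wedge\dots\wedge z^m\leq z^c$.

Let $\pi_{cd}\in D$ be the value of $P_c$ at the tuple that has $\beta$ in place $c$, has $\varepsilon$ in place $d$ if $d\neq c$, and has $\delta$ in all other places. With the near-unanimity operation $\nu$, put
\[
\omega_d=\nu(\pi_{1d},\dots,\pi_{md}),\qquad \lambda=\gamma\wedge U_1(\omega_1)\wedge\dots\wedge U_m(\omega_m).
\]
The first two coordinates of $\pi_{cd}$ do not depend on $d$. So all the $\omega_d$ begin with the same pair $(v,w)\in R$. By \eqref{ends}, every $\pi^-_{cd}$ equals $P_1(\beta^-,\dots,\beta^-)$, and therefore so does $v$.

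Again by \eqref{ends}, for fixed $d$ the $m-1$ elements $\pi^+_{cd}$, $c\neq d$, are equal. So $\omega_d^+$ is their common value. It follows that $\lambda^-=\beta^-$ and $\lambda^+=\varepsilon^+$ below level $r$. Thus $\lambda$ has type $(i,j)$.

Finally, the pair $(\gamma^-\wedge U(v),\gamma^\circ\wedge U(w))\in R$ agrees with $(\lambda^-,\lambda^\circ)$ below level $r$, and on level $r$ its first coordinate is $\beta^-_r=y_r$. This proves the claim. The mirror image of the claim is proved in the same way.

The element $\gamma\wedge(y,y,y)$ is left good of type $(0,r)$, and $\gamma\wedge(x,x,x)$ is right good of type $(r,0)$. By Claim \ref{merge}, there is an exact element of type $(r,r)$.

Suppose that there is an exact element of type $(i+1,i+1)$, where $i<r$. The mirror image of Claim \ref{lift} gives a right good element of type $(i,i+1)$, which also has type $(i,j)$ for all $j>i$. Claim \ref{merge} gives an exact element of type $(i,r)$. Alternating Claims \ref{lift} and \ref{merge}, we obtain exact elements of types $(i,r-1),\dots,(i,i+1)$, and then a left good element of type $(i,i)$. By symmetry there is also a right good one, and hence an exact one. Descending to $i=0$ completes the proof.
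\end{proof}

\section{A proof of the necessity of cube terms}

In this section $\Sigma$ is a consistent semiregular strong Maltsev condition. Let $\Omega$ be a finite set of variables containing those of $\Sigma$, whose size $q\geq 2$ is at least the arity of every symbol of $\Sigma$. Let $M$ be the set of linear terms over $\Omega$, modulo the equivalence generated by the substitution instances of $\Sigma$. We write $t^\sigma$ for the result of a substitution $\sigma$.

By consistency, distinct variables are distinct in $M$, and a linear term can only equal a variable that occurs in it. By semiregularity, if $t\in M$ is not a variable, then all its representatives contain the same variables. These form the {\em support} of $t$.

\begin{lemma}\label{weak}
If $\Sigma$ fails in semilattices, then it fails in $\var Q_{q,n}$ and in $\var N_m$ for suitable $n$ and $m$.
\end{lemma}

\begin{proof}
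Let $n>q|M|$ and $m=q^n+2$. Let $\rel B$ be the tower whose levels are $\{0,1\}$ and whose maps are meets. It is a retract of $\rel Q$, and linear identities pass to retracts (cf.\ \cite{BOP}). It also has an $m$-ary near-unanimity morphism: on level $i$, take the value $1$ exactly when at most $q^i$ arguments are $0$. So it is enough to show that morphisms from powers of $\rel B$ to $\rel B$ cannot satisfy $\Sigma$.

Suppose they do. Each $t\in M$ then induces functions $t_0,\dots,t_n$ from the subsets of $\Omega$ to $\{0,1\}$. Call $t$ idempotent if identifying all its variables gives a variable in $M$. For such $t$, put
\[
Z_i(t)=\bigcap\{Z\subseteq\Omega:\ t_i(Z)=1\}.
\]
At most $q$ sets are needed in this intersection. Hence, for $i<n$, we have $t_{i+1}(Z)=1$ whenever $Z\supseteq Z_i(t)$. It follows that $Z_i(t)\neq\emptyset$ and that
\[
Z_{i+1}(t^\sigma)\subseteq\sigma(Z_i(t))\subseteq Z_i(t^\sigma)\qquad\text{for all }\sigma\colon\Omega\to\Omega.
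\]
In particular, the sets $Z_i(t)$ decrease with $i$. By the choice of $n$, there is $i<n$ with $Z_i(t)=Z_{i+1}(t)$ for all idempotent $t$.

Assign to each idempotent $t$ the meet of $Z_i(t)$, and to every other $t$ the meet of its support. This assignment fixes the variables and commutes with substitutions. So $\Sigma$ holds in semilattices, a contradiction.
\end{proof}

A {\em node} is an element $t\in M$ together with a set $X_t\subseteq\Omega$, such that either $t$ is a variable in $X_t$, or $t$ is not a variable and $X_t$ is its support. Each surjection $\sigma\colon X_t\to Y\subseteq\Omega$ gives an {\em arrow} from $t$ to the node $(t^\sigma,Y)$. The arrow is {\em absorbing} if $t^\sigma$ is a variable. Given a variety $\var U$ with free algebras $\alg F(X)$, let
\[
C_t=\{a\in F(X_t):\ a^\sigma=t^\sigma\text{ for every absorbing arrow $\sigma$ leaving } t\}.
\]
If $t$ is a variable, then $C_t=\{t\}$. The next theorem says that, in suitable varieties, the absorption laws of single terms are the only obstacle to $\Sigma$.

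\begin{theorem}\label{local}
Let $\var U$ be a $3$-permutable, congruence distributive variety of the form $\var Q_{q,n}\vee\var W$. If $C_t\neq\emptyset$ for every node $t$, then $\Sigma$ holds in $\var U$.
\end{theorem}

\begin{proof}
We first record a property of substitutions.

\begin{claim}\label{kernels}
Let $\sigma_1,\sigma_2,\sigma$ be surjections from $X$ with $\ker\sigma=\ker\sigma_1\vee\ker\sigma_2$. On any subset of $F(X)$ closed under substitutions, the kernel of $a\mapsto a^\sigma$ is the join of the kernels of $a\mapsto a^{\sigma_1}$ and $a\mapsto a^{\sigma_2}$.
\end{claim}

One inclusion is clear. For the other, take in each block of $\ker\sigma$ a spanning tree with edges in $\ker\sigma_1\cup\ker\sigma_2$. Remove the leaves one by one, each time substituting the neighbour for the leaf. This moves $a$, within the join, to an element that depends only on $a^\sigma$.

A {\em tree instance} is a finite tree with a node $t_u$ at each vertex $u$, and on each edge an arrow between the nodes at its ends. A {\em solution} is a family of elements $a_u\in C_{t_u}$ such that $a_u^\sigma=a_v$ whenever an edge carries the arrow $\sigma$ from $t_u$ to $t_v$.

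\begin{claim}\label{trees}
Every tree instance has a solution.
\end{claim}

Let $\alg D\leq\prod_u\alg F(X_{t_u})$ be defined by the equations along the edges. Arrows induce surjections, so the projections of $\alg D$ are onto. Let $\alpha_u$ be the kernel of the projection at $u$. For an absorbing arrow $\sigma$ leaving $t_u$, let $\theta_{u,\sigma}$ be the kernel of $a\mapsto a_u^\sigma$, and let $\theta_u=\bigwedge_\sigma\theta_{u,\sigma}\geq\alpha_u$. We show that
\begin{equation}\label{link}
\theta_s\leq\theta_u\vee\alpha_s\qquad\text{for all vertices }u,s.
\end{equation}

Suppose first that $u$ and $s$ are adjacent. Then each $\theta_{u,\sigma}\vee\alpha_s$ has the form $\theta_{s,\tau}$. This is clear if the arrow points to $u$, and it follows from Claim \ref{kernels} if the arrow points to $s$. Distributivity now gives \eqref{link}. In general, let $s'$ be the neighbour of $s$ on the path to $u$. Two elements of $D$ that agree at $s'$ can be pasted together there, so $\alpha_{s'}\leq\alpha_u\vee\alpha_s$. By induction on the distance, $\theta_u\vee\alpha_s\geq\theta_{s'}\vee\alpha_s\geq\theta_s$.

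Next we prove by induction that every subtree $S$ is solved by some $a\in D$, in the sense that $a_u\in C_{t_u}$ for all $u\in S$. If $|S|\leq 2$, this holds because the sets $C_t$ are non-empty and every arrow $\sigma$ maps $C_t$ into $C_{t^\sigma}$. Otherwise $S$ is the union of two smaller subtrees that have exactly one vertex $s$ in common. Let $a$ solve the first and $b$ the second. Let $\alpha,\theta$ be the meets of the $\alpha_u$ and of the $\theta_u$ over the first subtree, and define $\alpha',\theta'$ likewise for the second.

Pasting at $s$ shows that $\alpha\circ\alpha'=\alpha'\circ\alpha=\alpha_s$. Since $(a,b)\in\theta_s$, distributivity and \eqref{link} put $(a,b)$ in $\theta\vee\alpha_s=\theta\vee\alpha'$, and also in $\theta'\vee\alpha$. By $3$-permutability, there are elements with
\[
a\mathrel{\alpha'}a_1\mathrel{\theta}b_1\mathrel{\alpha'}b,\qquad a\mathrel{\alpha}a_2\mathrel{\theta'}b_2\mathrel{\alpha}b.
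\]
With the terms of Theorem \ref{known}(1),
\[
a\mathrel{\theta}p_1(a,a_1,b_1)\mathrel{\alpha'}p_1(a,a,b)=p_2(a,b,b)\mathrel{\alpha}p_2(a_2,b_2,b)\mathrel{\theta'}b.
\]
As $\alpha$ and $\alpha'$ permute, there is $c$ with $a\mathrel{\theta}c\mathrel{\theta'}b$. This $c$ solves $S$, and the claim is proved.

We pass from trees to $\Sigma$ by running finitely many rounds of the arc consistency procedure of constraint satisfaction. Let $\Gamma_0(t)$ be the one-vertex instance $t$. Let $\Gamma_{j+1}(t)$ be obtained from $\Gamma_j(t)$ by attaching to the root, along each arrow into or out of $t$, a copy of $\Gamma_j$ of the other end of the arrow.

By Claim \ref{trees}, there is a finite set $K\subseteq F(\Omega)$, closed under substitutions, that contains $\Omega$ and the values of a solution of each $\Gamma_{2n}(t)$. Put $K_t=K\cap F(X_t)$. For $j\leq 2n$, let $C^j_t$ be the set of root values of those solutions of $\Gamma_j(t)$ whose values lie in $K$. These sets are non-empty, and bijective arrows carry them onto each other. For every arrow $\sigma$ from $t$ to $s$,
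\begin{equation}\label{ac}
(C_t^{j+1})^\sigma\subseteq C_s^j\qquad\text{and}\qquad C_s^{j+1}\subseteq(C_t^j)^\sigma.
\end{equation}

For each node $t$ we define an operation $g_t=(g_{t,0},\dots,g_{t,n})$ whose places are indexed by $K_t$. Let $\xi\colon K_t\to Q_i$. Consider the arrows $\sigma$ leaving $t$ for which $\xi$ can be written as $\xi(a)=\xi'(a^\sigma)$. By Claim \ref{kernels}, one of them has the largest kernel. With this $\sigma$, which is unique up to a bijection, put
\[
g_{t,i}(\xi)=\bigwedge\{\xi'(b):\ b\in C^{2i}_{t^\sigma}\}.
\]
By \eqref{ac}, condition \eqref{sandwich} holds with $I=C_t^{2i+1}$. So $g_t$ is an operation of $\var Q$. If $t$ is a variable, then $g_t$ is the projection onto the place $t$.

Let $\tau$ be an arrow from $t$ to $s$. It maps $K_t$ onto $K_s$. Hence, if $\sigma$ is the arrow chosen for $\xi\colon K_s\to Q_i$, then $\sigma\tau$ is the arrow chosen for $a\mapsto\xi(a^\tau)$. So $g_t$ takes the value $g_s(\xi)$ at the latter map.

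Let $\psi(t)\in F(X_t)$ be the value of $g_t$ at the tuple $(a)_{a\in K_t}$. We have shown that $\psi$ fixes the variables and that $\psi(t)^\tau=\psi(t^\tau)$ for every arrow $\tau$. Realize each symbol $f$ of $\Sigma$ by $\psi(f(x_1,\dots,x_l))$, with distinct $x_i\in\Omega$. Then both the regular identities and the absorption laws of $\Sigma$ hold.
\end{proof}

\begin{corollary}\label{necessity}
If $\Sigma$ is prime and fails in semilattices, then it is equivalent to having a $k$-cube term for some $k$.
\end{corollary}

\begin{proof}
Take $\var Q=\var Q_{q,n}$ and $\var N_m$ from Lemma \ref{weak}. Their join is $3$-permutable by Theorem \ref{threeperm}, and congruence distributive by Theorem \ref{known}(2).

Each of the equations defining $C_t$ is solved by some variable. Suppose that some $j$ of them have no common solution among the variables. In each of these, send the variable $t^\sigma$ to $x$ and all other variables to $y$. This shows that $\Sigma$ makes $t$ a $j$-cube term.

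So if $\Sigma$ implied no cube term, every $C_t$ would contain a variable. By Theorem \ref{local}, $\Sigma$ would hold in $\var Q\vee\var N_m$, contrary to primeness. Let $k$ be the least number such that $\Sigma$ implies a $k$-cube term, and let $\var C_k$ be the variety of one $k$-cube term.

Consider $\var U=\var Q\vee\var N_m\vee\var C_k$. Any $k-1$ of the equations defining $C_t$ have a common solution. If $k=2$, so do any two of them. Indeed, variables solving the two equations separately agree modulo the join of the two kernels, because $\Sigma$ is consistent, and $\var U$ is permutable. By Theorem \ref{known}(2) and (3), all the $C_t$ are non-empty. Thus $\Sigma$ holds in $\var U$, and by primeness it holds in $\var C_k$.
\end{proof}

\section{A proof of the classification}

To prove primeness we construct structures that are compatible in two varieties at once. Three devices are taken from \cite{GMZ2}: powers whose exponent is a complementary relation, absorption in an infinite product, and parameters that create a complete component. The following lemma lets us use them when the components cannot all be brought to the same shape.

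Structures are non-empty relational structures of a fixed signature. In Section \ref{last} they also have a distinguished element. A structure is {\em complete} if all its relations are full, and $\rel K_\lambda$ is the complete structure of size $\lambda$. Two structures are {\em similar} if they become isomorphic when multiplied by $\rel K_\lambda$, for all large $\lambda$. This holds whenever a surjection between them preserves and reflects the relations, and preserves the distinguished element if there is one.

A {\em bundle} in a variety $\var V$ is a family $(\rel A_u)_{u\in I}$ of structures, with algebras of $\var V$ on $I$ and on the disjoint union of the $A_u$. We require that the projection to $I$ be a homomorphism, and that the unions of corresponding relations, as well as the set of distinguished elements, be preserved by the operations. A product of bundles is a bundle whose members are the products of members. If $\var V$ and $\var W$ have bundles with the same isomorphism types of members, with the same multiplicities, then $\var V\vee\var W$ has such a bundle.

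\begin{lemma}\label{bundles}
Let $\var V,\var W$ be non-trivial varieties and $\mathcal S$ a set of structures. Suppose that for each $\rel T\in\mathcal S$, both varieties have a bundle in which every member is similar to an element of $\mathcal S$, some member is similar to $\rel T$, and some member is complete. Let $\kappa\geq|\mathcal S|$ be infinite. Then, for all large $\lambda$ with $\lambda^\kappa=\lambda$, the join $\var V\vee\var W$ has a bundle whose members are, up to isomorphism, the structures
\[
\rel K_\lambda\times\prod_{\rel T\in\mathcal S}\rel T^{\,n_{\rel T}}\qquad(0\leq n_{\rel T}\leq\kappa),
\]
each occurring $\lambda$ times.
\end{lemma}

\begin{proof}
In $\var V$, multiply together $\kappa$ copies of each of the given bundles. Take $\alg A\in\var V$ of size $\lambda$, and multiply further by the bundle $\alg A^2\to\alg A$ of $\lambda$ copies of $\rel K_\lambda$, with the diagonal as the set of distinguished elements. Since $\rel K_\lambda\cong\rel K_\lambda^\kappa$, each factor of a member may now be replaced by a similar structure. So every member has the displayed form. Every choice of exponents occurs, because we may take complete members in the remaining factors, and it occurs $\lambda$ times. The same construction in $\var W$ gives the same result.
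\end{proof}

Fix $k\geq 2$. A {\em pattern} is a set $Y$ with a set of {\em edges} contained in $(Y\cup\{*\})^k$, where $*\notin Y$. It is {\em plain} if no edge contains $*$. Let $\rel P(Y)$ be the structure on the power set of $Y$ in which $(Y_1,\dots,Y_k)$ is related unless some edge lies in $\prod_i(Y_i\cup\{*\})$.

For a plain pattern $X$, let $X\otimes Y$ be the pattern on $X\times Y$ with the edges $((u_1,v_1),\dots,(u_k,v_k))$, where $\bar u$ and $\bar v$ are edges of $X$ and $Y$, and $(u,*)$ is read as $*$. On plain patterns, $\otimes$ is the direct product, and we use it also for infinitely many factors.

\begin{theorem}\label{main}
A consistent semiregular strong Maltsev condition that fails in semilattices is prime if and only if it is equivalent to having a $k$-cube term for some $k\geq 2$.
\end{theorem}

\begin{proof}
By Corollary \ref{necessity}, it remains to show that if $\var V$ and $\var W$ have no $k$-cube term, then neither has their join.

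Let $\alg F$ be free in $\var V$ on $x,y$, and let $R\leq\alg F^k$ be generated by $\{x,y\}^k\setminus\{(x,\dots,x)\}$. Then $(x,\dots,x)\notin R$, and $R$ is closed under replacing any one entry $a$ by $a(y,y)$. Let $G$ be the set of idempotent elements of $F$. Every tuple over $G$ with an entry $y$ lies in $R$: its other entries can be produced one at a time, by applying them to two tuples that differ only in that coordinate. So $G^k\setminus R$ is the non-empty edge set of a plain pattern $G^*$ on $G\setminus\{y\}$.

Let $K$ be an infinite set with $|K|\geq|F|$, and let $Y$ be a pattern. We define a bundle in $\var V$. Its indices are the triples $(u,f,c)$, where $u$ is a unary term, $f\colon K\to F^{k-1}$ and $c\colon K\to F$, and where, with $o=u(y)$,
\[
(o,f(j))\in R\quad\text{and}\quad c(j)(y,y)=o\qquad\text{for all }j\in K.
\]
Let $A$ be the set of all $a\in F$ with $(a,f(j))\in R$ for every $j$. It contains $o$, and $a(y,y)=o$ for all $a\in A$. The member at $(u,f,c)$ consists of the maps $h\colon Y\times K\to A$, which we extend by $h(*,j)=c(j)$. A tuple $(h_1,\dots,h_k)$ is related if
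\[
(h_1(v_1,j_1),\dots,h_k(v_k,j_k))\in R\qquad\text{for all edges }\bar v\text{ and all }j_1,\dots,j_k\in K.
\]
All these conditions are preserved by the pointwise operations, so this is a bundle.

Let $Z(Y)$ be the pattern on $(A\setminus\{o\})\times Y$ with the following edges $((a_1,v_1),\dots,(a_k,v_k))$. The tuple $\bar v$ is an edge of $Y$, and $\bar a\notin R$. We require $a_i\in A$ if $v_i\neq *$, and $a_i\in c(K)$ if $v_i=*$. The pairs $(a,*)$ and $(o,v)$ are read as $*$.

Send $h$ to the set of pairs $(h(v,j),v)$ with $v\in Y$ and $h(v,j)\neq o$. This maps the member onto $\rel P(Z(Y))$. It preserves and reflects the relation, because a tuple outside $R$ stays outside when an entry $o$ is replaced by an element of $A$. So the member is similar to $\rel P(Z(Y))$. We note three properties.
\begin{enumerate}
\item For every index and every plain $X$, we have $Z(X\otimes Y)\cong X\otimes Z(Y)$.
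\item If $u=x$, $f$ is constantly $(y,\dots,y)$ and $c$ is onto $G$, then $Z(Y)=G^*\otimes Y$.
\item If $u=x$, $f$ is onto $G^{k-1}$ and $c$ is constantly $y$, then the member is complete.
\end{enumerate}

Define $H^*$ from $\var W$ as $G^*$ was defined from $\var V$, and take $K$ large enough for both varieties. Let $X$ be the product of countably infinitely many copies of $G^*\otimes H^*$. Then $X$ has an edge, and $G^*\otimes X\cong H^*\otimes X\cong X$. Let $\mathcal S$ consist of the structures $\rel P(X\otimes Y)$ with $|Y|\leq|K|$, one from each isomorphism type. By the three properties, the bundles built from the patterns $X\otimes Y$ satisfy the hypothesis of Lemma \ref{bundles}.

Hence $\var V\vee\var W$ has a bundle with the member $\rel K_\lambda\times\rel P(X)$. Take elements $a$ and $b$ of this member lying over $X$ and $\emptyset$, respectively. All tuples in $\{a,b\}^k$ are related except $(a,\dots,a)$. A $k$-cube term would produce this tuple from the others, so the join has none.
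\end{proof}

\section{A proof of the primeness of weak difference terms}

A {\em weak difference term} of a variety is a ternary term that is a Maltsev operation on every block of every abelian congruence of its algebras. The standard example of a Taylor variety without such a term is generated by a real interval with convex combinations. We first show that convexity is present in every example.

Let $\alg F$ be free in $\var V$ on $x,y,z$. For $u=u(x,z)\in F$, let $G_u$ be the set of all $a\in F$ with $a(x,x,z)=u$. A {\em weight over $u$} is a map $w\colon G_u\to[0,\infty)$ such that
\begin{equation}\label{additive}
w(t(x,y,y,z))=w(t(x,y,x,z))+w(t(x,x,y,z))
\end{equation}
for every term $t$ with $t(x,x,x,z)=u$. The weights over $u$ form an additive monoid $W_u$. We put $|w|=w(u(y,z))$. By \eqref{additive} we have $w(u)=0$. In particular, $|w|=0$ for all $w\in W_z$.

\begin{lemma}\label{weight}
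If $\var V$ has no weak difference term, then some $w\in W_x$ has $|w|=1$.
\end{lemma}

\begin{proof}
For each idempotent ternary term, choose a block of an abelian congruence on which it is not a Maltsev operation. Equip these blocks with the idempotent terms of $\var V$. Their product $\alg A$ is an abelian idempotent algebra with no Maltsev term.

It suffices to find a non-negative function $w_0$ on the binary term operations of $\alg A$ such that $w_0(y)=1$ and
\[
w_0(t(x,y,y))=w_0(t(x,y,x))+w_0(t(x,x,y))
\]
for all ternary $t$. Then $w(a)=w_0(a(x,y,x))$ is the required weight. If the clone of $\alg A$ has a homomorphism to the projections, let $w_0(a)$ be $1$ or $0$ according as $a$ is sent to $y$ or to $x$.

Otherwise, by Theorem \ref{known}(4) and (5), $\alg A$ has a Taylor term, it embeds in a module, and its clone has a homomorphism $\eta$ to the clone of semilattices. After a translation, we may assume that $0\in A$. Let $N$ be the additive group generated by $A$. Every term operation is uniquely of the form $\sum r_ix_i$, where the $r_i$ are endomorphisms of $N$ with sum $1$. For binary $a$, let $r(a)$ be the coefficient of $y$. Then $r$ satisfies the equation required of $w_0$, and $1-r(a)=r(a(y,x))$.

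We claim that there is no relation $r(a_1)+\dots+r(a_j)=0$ with $a_1=y$. Take a Taylor term $t$, a place that occurs in $\eta(t)$, and the identity belonging to that place. In $t$, write $v$ in the places where this identity has $x$ on the left and $y$ on the right. Write $v'$ where it has the opposite, and $x$ elsewhere. In the resulting term $e(v,v',x)$, the variables $v$ and $v'$ have the same coefficient $\rho$, and $v$ occurs in $\eta(e)$.

Compose $e$ with itself in its first two places, along a binary tree of depth $l$ with $2^l\geq j$. We obtain a term in $v_1,\dots,v_{2^l},x$ in which every $v_i$ has coefficient $\rho^l$, and whose $\eta$-image contains $v_1$. Substitute $a_i$ for $v_i$ when $i\leq j$, and $x$ for the other $v_i$. The resulting binary term $b$ has $r(b)=0$, so $b=x$ in $\alg A$. But $y$ occurs in $\eta(b)$. This contradiction proves the claim.

Consequently, $-1$ is not a non-negative rational combination of the $r(a)$ in $\operatorname{End}(N)\otimes_{\mathbb Z}\mathbb Q$, where $\mathbb Q$ now denotes the rationals. By the Farkas lemma, for any finitely many $a$ there is a linear functional that sends $1$ to $1$ and is non-negative at these $r(a)$ and $1-r(a)$. The compactness of powers of $[0,1]$ yields $w_0$.
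\end{proof}

\begin{theorem}\label{wdt}
Having a weak difference term is prime.
\end{theorem}

\begin{proof}
Suppose that $\var V$ and $\var W$ have no weak difference term, and let $W_u$ and $W'_v$ be their monoids of weights. Let $\rel T_{uv}$ consist of the maps $h\colon W_u\times W'_v\to\mathbb R$ that are additive in each variable and satisfy
\[
0\leq h(w,w')\leq|w|\,|w'|.
\]
Its only relation is the $4$-ary relation $h_1+h_2=h_3+h_4$.

For fixed $v$, we make $(\rel T_{uv})_u$ into a bundle in $\var V$. Let $f$ be a term, $u=f(u_1,\dots,u_l)$ and $w\in W_u$. Define $w_i\in W_{u_i}$ by
\[
w_i(a)=w(f(u_1,\dots,u_{i-1},a,u_{i+1},\dots,u_l)).
\]
Repeated use of \eqref{additive} gives
\begin{equation}\label{chain}
w(f(a_1,\dots,a_l))=w_1(a_1)+\dots+w_l(a_l)\qquad(a_i\in G_{u_i}).
\end{equation}
In particular, $|w|=\sum_i|w_i|$. So for $h_i\in T_{u_iv}$, the formula
\[
f(h_1,\dots,h_l)(w,w')=\sum_ih_i(w_i,w')
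\]
defines an element of $T_{uv}$. Terms that are equal in $\var V$ act in the same way, and variables act as projections. By \eqref{chain}, the $j$-th weight derived from $w$ through a composite term $f(g_1,\dots,g_l)$ is $\sum_i(w_i)_j$, where $(w_i)_j$ is derived through $g_i$. So composition is respected. The operations clearly preserve the relation, and we have a bundle in $\var V$. Its member $\rel T_{zv}$ has one element and is complete.

By symmetry, $(\rel T_{uv})_v$ is a bundle in $\var W$ with a complete member, for each $u$. Lemma \ref{bundles} applies to the set of all $\rel T_{uv}$ and gives a bundle in $\var V\vee\var W$.

In this bundle, the pairs $(a,b)$ for which $(a,a,a,b)$ is related form a congruence, and factoring by it removes $\rel K_\lambda$. The quotient is partitioned by a congruence into subsets of real vector spaces, one of which is $T_{xx}$. This congruence is abelian, since for congruent arguments every term $t$ satisfies
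\[
t(a,\bar c)+t(b,\bar c')=t(a,\bar c')+t(b,\bar c).
\]

Let $e\in T_{xx}$ be the map $(w,w')\mapsto|w|\,|w'|$. By Lemma \ref{weight}, $e\neq 0$, so $2e\notin T_{xx}$. But a weak difference term $d$ of the join would satisfy
\[
d(e,0,e)=d(e,0,0)+d(0,0,e)-d(0,0,0)=2e.
\]
Hence there is no such term.
\end{proof}

\section{A proof that semiregularity is needed}\label{last}

Let $\Pi$ consist of $s(x,x,z)=x$ and the four identities
\begin{gather*}
p(x,y,w,w,z)=s(x,y,z)=p(x,w,w,y,z),\\
p'(x,w,w,y,z)=s(x,y,z)=p'(w,w,x,y,z).
\end{gather*}
This condition is linear and idempotent. It fails in semilattices, where $s$ could contain none of its variables. It holds on $\{0,1\}$ with
\[
s=x\wedge y,\qquad p=x\wedge(y_1+y_2+y_3),\qquad p'=(x_1+x_2+x_3)\wedge y,
\]
where addition is modulo $2$. Every composite of these operations is bounded above by one of its arguments. So $\Pi$ implies no cube term.

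\begin{theorem}\label{example}
The condition $\Pi$ is prime.
\end{theorem}

\begin{proof}
Suppose that $\Pi$ fails in $\var V$ and in $\var W$. A {\em marked graph} is a symmetric plain pattern $Y$, with $k=2$, together with a marked subset. We take this subset as the distinguished element of $\rel P(Y)$. In a product of marked graphs we mark the product of the marked subsets.

In the free algebra of $\var V$ on $x,y,z,w$, let $E$ be the compatible relation generated by
\[
(x,x),\quad(z,z),\quad(y,w),\quad(w,w),\quad(w,y).
\]
For $b=b(x,y,z)$, put $\bar b=b(y,x,z)$ and $o=b(x,w,z)$. Adjacent elements become equal when $y$ is substituted for $w$, and $o$ is adjacent to every element that becomes $b$. The element $b$ has a loop exactly when the identities for $p$ can be satisfied with $s=b$. Since $\Pi$ fails, no $b$ with $b(x,x,z)=x$ has loops at both $b$ and $\bar b$.

Let $K$ be an infinite set at least as large as the free algebras of $\var V$ and $\var W$ on four generators. For a marked graph $Y$, we define a bundle in $\var V$. It is indexed by the pairs $(b,f)$, where $f$ maps $K$ into the neighbourhood of $b$. Let $A$ be the set of common neighbours of $f(K)$. It contains $b$ and $o$. The member at $(b,f)$ consists of the maps $Y\times K\to A$, related as in the proof of Theorem \ref{main} with $E$ in place of $R$. Its distinguished element takes the value $b$ over the marked vertices and $o$ elsewhere.

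As before, this member is similar to $\rel P(G_{b,f}\otimes Y)$, where $G_{b,f}$ is the complement of $E$ on $A\setminus\{o\}$, with $\{b\}\setminus\{o\}$ marked. If $b$ has a loop and $f$ is onto its neighbourhood, then the member is complete.

Let $X$ be the product of countably infinitely many copies of every $G_{b,f}$ for which $b$ has no loop, taken from both varieties. Then $G_{b,f}\otimes X\cong X$ for these graphs, and the distinguished element of $\rel P(X)$ has no loop. In both varieties $x$ has a loop and $y$ has none. So Lemma \ref{bundles} applies to the structures $\rel P(X\otimes Y)$ with $|Y|\leq|K|$. Let $\mathcal J$ be the resulting bundle.

We regard a pair of structures as one structure on their product set, with one binary relation coming from each factor. In $\var V$, take $Y=X$ and form the bundle of pairs indexed by $(b,f,f')$, whose factors are the members at $(b,f)$ and $(\bar b,f')$. Multiply it by the bundle of all pairs of members of $\mathcal J$, and by a bundle of $\lambda$ one-element complete structures. Let $\theta$ be the congruence of the index algebra that remembers $b(x,x,z)$ and the index in this last bundle.

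Up to isomorphism, the members over a $\theta$-block are pairs of members of $\mathcal J$, and each pair that occurs does so $\lambda$ times. There are two kinds of blocks.
\begin{enumerate}
\item Some $b$ in the block has loops at both $b$ and $\bar b$. Then all pairs occur.
\item No $b$ in the block has this property. Then exactly those pairs occur in which at least one factor is the product of $\rel P(X)$ and a member of $\mathcal J$. To see that all of these occur, let $u=b(x,x,z)$. The element $u(x,z)$ has a loop, so $u(y,z)$ has none, and both belong to the block.
\end{enumerate}
The blocks with $u=z$ are of the first kind, and those with $u=x$ are of the second. So there are $\lambda$ blocks of each kind. The same description holds in $\var W$. Hence $\var V\vee\var W$ has such a bundle, with $\theta$ a congruence of its index algebra.

Choose indices $i,j$ in one block of the second kind, so that the first relation is full at $i$ and the second is full at $j$. Choose an index $l$ at which both are full. Let $h_i,h_j,h_l$ be the distinguished elements. Suppose that $\Pi$ holds in the join. Then $h=s(h_i,h_j,h_l)$ is the distinguished element at $s(i,j,l)$, and this index is $\theta$-related to $s(i,i,l)=i$.

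The member at $j$ has an element $o$ that is adjacent to all its elements in the first relation. Since
\[
p(h_i,h_j,o,o,h_l)=h=p(h_i,o,o,h_j,h_l),
\]
the element $h$ has a loop in the first relation. Using $p'$, we see that it also has a loop in the second. This is impossible over a block of the second kind. Hence $\Pi$ fails in $\var V\vee\var W$.
\end{proof}

\end{document}
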